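\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Osc}{\operatorname{Osc}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{{\cal E}}
\newcommand{\cI}{{\cal I}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}{{\sc Proof.}}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Sharp regularity of constraints for SDEs driven by processes with bounded $p$-variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove existence, uniqueness and convergence of the Euler scheme for equations with nonlinear convex constraints driven by c\`adl\`ag processes with bounded $p$-variation, $1<p<2$. The regularity of the constraints needed for uniqueness is given by an exact integral test, which depends on the dimension. On the H\"older scale the threshold is $C^{1,p-1}$ in the plane and $C^{1,1}$ in higher dimensions. Fractional SDEs are treated as an application.
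\end{abstract}

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{sde}
X_t=X_0+\int_0^tf(X_{s-})\,dA_s+\int_0^tg(X_{s-})\,dZ_s+K_t,\quad t\ge0,
\end{equation}
where $A$ has locally bounded variation and $Z$ has locally bounded $p$-variation, $1<p<2$. The regulator $K$ acts along inner normals and keeps $X_t$ in the set
\[
\{x\in\R^d:\ \phi_i(x)\ge L^i_t,\ i=1,\dots,m\}.
\]
The functions $\phi_i$ are concave and $C^1$, and the barrier $L$ is only c\`adl\`ag.

Falkowski and S\l omi\'nski \cite{fs1} treated the orthant, $\phi_i(x)=x^i$. They proved existence, uniqueness and convergence of the Euler scheme when $\nabla g$ is locally H\"older of some order greater than $p-1$. Their tool is the Lipschitz continuity of the Skorokhod map in $p$-variation. In \cite{fs2} they passed to moving boxes and noted that the method does not reach more general convex sets. Stability in the orthant was studied by Allan, Liu and Pr\"omel \cite{alp}. For continuous signals, existence in general sets is due to Aida \cite{ai} and to Castaing, Marie and Raynaud de Fitte \cite{cmr}, who single out uniqueness beyond boxes as a challenge. Gassiat \cite{ga} records uniqueness in smooth domains for $p<2$ as a consequence of \cite{fs1}, and shows that it can fail in a half-plane for $p>2$.

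We determine how regular the constraints have to be. Let $\omega$ be a modulus of continuity of the gradients $\nabla\phi_i$. In the plane, (\ref{sde}) has a unique solution if
\begin{equation}\label{test2}
\int_0^{1/2}\frac{r^{p-2}}{\omega(r)\log(1/r)}\,dr=\infty,
\end{equation}
in whatever way the constraints meet. In any dimension, it has a unique solution if
\begin{equation}\label{test3}
\int_0^1\Big(\frac r{\omega(r)}\Big)^{\chi}\,\frac{dr}r=\infty,\qquad \chi=\frac{p-1}{p+1},
\end{equation}
and the gradients of the active constraints have constant rank. Each test comes with a side condition on $\omega$; see (C1) and (C2) in Section 3.

Both tests are exact. If (\ref{test2}) fails and $d=2$, or (\ref{test3}) fails and $d\ge3$, then uniqueness fails for a single constraint and affine $g$. For $d\ge3$ the rank condition cannot be dropped, even for two $C^\infty$ constraints. We also allow $\nabla g$ to be H\"older of order exactly $p-1$, which improves \cite{fs1} already in the orthant. Without constraints, this endpoint and its optimality are due to Davie \cite{da}.

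Here is the plan of the paper.

Section 2 contains two estimates which replace the Lipschitz bound of \cite{fs1}. They say that reflection can turn the difference of two solutions only if it shortens this difference or the normals move.

Section 3 deals with the deterministic equation. To prove uniqueness we bound from below the amount of signal needed to carry the distance between two solutions across one scale, and then sum over the scales. This last device is taken from \cite{da}.

The counterexamples are built in Section 4. They are deterministic, and we make no claim that a given random signal loses uniqueness at the same thresholds. Section 5 treats (\ref{sde}) and fractional SDEs. A form of Young's inequality suited to critical exponents is proved in the Appendix.

We use the following notation. All paths are c\`adl\`ag, and $p'=p/(p-1)>2$. For an interval $I$, $v_q(x)_I$ is the supremum of $\sum|x_{t_i}-x_{t_{i-1}}|^q$ over increasing sequences in $I$. We put $V_q=v_q^{1/q}$ and $\Osc(x)_I=\sup_{s,t\in I}|x_t-x_s|$. Integrals and sums of jumps over $I$ exclude its left end. Young's inequality \cite{yo,fz} states that, for $1/q+1/q_1>1$,
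\begin{equation}\label{young}
V_q\Big(\int y_{r-}\,dz_r\Big)_{[s,t]}\le C\big(|y_s|+V_{q_1}(y)_{[s,t)}\big)V_q(z)_{[s,t]}.
\end{equation}
A \emph{control} is a superadditive function $w(s,t)\ge0$, right-continuous in $t$, with $w(s,s)=0$. If $v_q(x)$ is finite, it is a control \cite[Lemma 7.1]{fz}. For $J=[s,t)$ we put $w(J)=w(s,t-)$. Two elementary facts will be used repeatedly.

\emph{Splitting.} For $\eta>0$, $J$ splits into at most $1+w(J)/\eta$ intervals of the same form on which $w\le\eta$. (Cut each time $w$ exceeds $\eta$.)

\emph{Crossing.} Let a real path $\delta$ start below $\alpha$ and later exceed $\alpha'>\alpha+R$. Suppose that its upward jumps from levels $\le\alpha'$ are at most $R$. Then $\alpha\le\delta\le\alpha'$ on an interval $[r_1,r_2)$ with $\delta_{r_1}\le\alpha+R$ and $\delta_{r_2-}\ge\alpha'-R$. (Take the first passage above $\alpha'$ and the last preceding exit from $(-\infty,\alpha)$.)

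\section{Variation estimates for the Skorokhod problem}

Let $\phi_1,\dots,\phi_m:\R^d\to\R$ be concave and $C^1$, and let $l$ be an $\R^m$-valued path. Put $D_t=\{x:\phi_i(x)\ge l^i_t\text{ for all }i\}$. The $i$th constraint is \emph{active} at $(t,x)$ if $\phi_i(x)=l^i_t$. We consider the following condition.
\begin{enumerate}
\item[(C0)] (a) For every $t$ there are points $\xi,\xi'$ with $\phi_i(\xi)>l^i_t$ and $\phi_i(\xi')>l^i_{t-}$ for all $i$.

(b) The common recession cone of the sets $D_t$ is $\{0\}$ or has nonempty interior.
\end{enumerate}
Part (b) serves only to exclude explosion. Given $y$ with $y_0\in D_0$, we write $(x,k)=SP_l(y)$ if
\begin{description}
\item[(i)] $x_t=y_t+k_t\in D_t$ for all $t$;
\item[(ii)] there are nondecreasing paths $\lambda^i$ such that, for all $t$,
\[
k_t=\sum_i\int_0^t\nabla\phi_i(x_r)\,d\lambda^i_r,\qquad\int_0^t(\phi_i(x_r)-l^i_r)\,d\lambda^i_r=0.
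\]
\end{description}
Under (C0)(a) the active gradients generate the inner normal cone, by the Kuhn--Tucker theorem, so this is normal reflection. By concavity, for $d\lambda^i$-almost every $r$,
\begin{equation}\label{conc}
\ip{\xi-x_r}{\nabla\phi_i(x_r)}\ge\phi_i(\xi)-l^i_r,\qquad\xi\in\R^d.
\end{equation}
In particular,
\begin{equation}\label{proj}
x_t=\Pi_{D_t}(x_{t-}+\Delta y_t),
\end{equation}
where $\Pi$ is the metric projection. For step paths $y,l$, the recursion (\ref{proj}) defines a solution.

Let $e=y+\kappa$, where $V_q(y)<\infty$ for some $q<2$ and $V_1(\kappa)<\infty$. The quadratic variation of $e$ is the sum of its squared jumps, so integration by parts gives
\begin{equation}\label{energy}
\tfrac12|e_t|^2-\tfrac12|e_s|^2=\int_s^t\ip{e_{r-}}{dy_r}+\int_s^t\ip{e_r}{d\kappa_r}+\tfrac12\sum_{s<r\le t}(|\Delta y_r|^2-|\Delta\kappa_r|^2).
\end{equation}
The first lemma is of a classical type (cf.\ \cite{ta,cmr}).

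\begin{lemma}\label{basic}
Let $(x,k)=SP_l(y)$, $J=[s,t)$ and $\rho,\delta>0$.

(a) If $B(\xi,\rho)\subset D_r$ for $r\in J$ and $\Osc(y)_J\le\rho/2$, then $V_1(k)_J\le|x_s-\xi|^2/\rho$.

(b) If $\phi_i(\xi)-l^i_r\ge\delta+|\nabla\phi_i(x_r)|\Osc(y)_J$ for all $i$ and all $r\in J$, then $\sum_iV_1(\lambda^i)_J\le|x_s-\xi|^2/(2\delta)$.
\end{lemma}
\begin{proof}
Apply (\ref{energy}) to the path of bounded variation
\[
e_r=x_s-\xi+k_r-k_s=x_r-\xi-(y_r-y_s).
\]
This gives $-\int_J\ip e{dk}\le|x_s-\xi|^2/2$. In case (a), applying (\ref{conc}) to all points of the ball yields $\ip{\xi-x}{dk}\ge\rho|dk|$, so the left side is at least $\rho V_1(k)_J/2$. In case (b) it is at least $\delta\sum_iV_1(\lambda^i)_J$, by (\ref{conc}).
\end{proof}

The next two results concern a path of the form
\begin{equation}\label{form}
u=h+\sum_{i=1}^m\int n_i\,d\mu^i
\end{equation}
on a bounded interval $J=[\,\cdot,\cdot)$. Here the $\mu^i$ are real paths of bounded variation and the $n_i$ are $\R^d$-valued paths with $|n_i|\le b$. Define the control
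\[
\cE(I)=\sum_i\int_I|\ip{u}{n_i}|\,|d\mu^i|+\sum_{r\in I}|\Delta u_r|^2.
\]
For $\cI\subset\{1,\dots,m\}$ let $P^\cI_r$ be the orthogonal projection onto $\{n_{i,r}:i\in\cI\}^\perp$. The following theorem is in the spirit of the estimates for products of projections in \cite{kkm} and of the polyhedral theory in \cite{di}.

\begin{theorem}\label{rank}
Let $1\le q<2$ and $|u|\le\eps$. Assume that the $P^\cI$ are c\`adl\`ag, that
\begin{equation}\label{hoff}
|v-P^\cI_rv|\le b\max_{i\in\cI}|\ip v{n_{i,r}}|\qquad\text{for all }v,\ \cI,\ r,
\end{equation}
and that $H_J=V_q(h)_J+\eps\sum_iV_q(n_i)_J+\eps\sum_\cI V_q(P^\cI)_J$ is finite. Then
\[
V_2(u)_J\le C(b,m,q)\big(\cE(J)^{1/2}+H_J\big).
\]
\end{theorem}
\begin{proof}
Fix $I=[s,t]\subset J$ and $R>0$ with $R^2\ge\cE(I)+H_I^2+H_IV_2(u)_I$. We claim that $|u_t-u_s|\le CR$. Constants $A>b$ and $K>1$ will be chosen below, in this order.

Put $v=u_s$. For some $\rho\in\{R,KR,\dots,K^mR\}$, none of the $m$ numbers $|\ip v{n_{i,s}}|$ lies in $(\rho,K\rho]$. Let $\cI$ be the set of those $i$ for which this number is at most $\rho$, and put $e_r=u_r-P^\cI_rv$. Then $|e_s|\le b\rho$ and $|\Delta e|\le2\rho$ on $(s,t]$. Let $\tau=\inf\{r\ge s:|e_r|>A\rho\}\wedge t$. On $[s,\tau]$ we have
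\[
|e_r|\le(A+2)\rho,\qquad|u_r-v|\le(A+3+b)\rho.
\]
For $i\in\cI$ we have $\ip e{n_i}=\ip u{n_i}$. For $i\notin\cI$, on $[s,\tau]$,
\[
|\ip u{n_i}|\ge\big(K-1-b(A+3+b)\big)\rho\ge b(A+2)\rho\ge|\ip e{n_i}|,
\]
provided $K$ is large enough in terms of $A$ and $b$. Apply (\ref{energy}) with $y=h-P^\cI v$, for which $V_q(y)_I\le H_I$. By (\ref{young}),
\[
\tfrac12|e_\tau|^2\le\tfrac12b^2\rho^2+C\big(b\rho+V_2(u)_I+H_I\big)H_I+\tfrac12H_I^2+\cE(I)\le C_1\rho^2,
\]
where $C_1$ depends only on $b$ and $q$. Choosing $A^2>2C_1$ forces $\tau=t$, which proves the claim.

Sum the squares of these bounds over a partition. Superadditivity and the Cauchy--Schwarz inequality give
\[
V_2(u)_J^2\le C\big(\cE(J)+H_J^2+H_JV_2(u)_J\big).
\]
Since $V_2(u)_J<\infty$, the result follows.
\end{proof}

In the plane, (\ref{hoff}) is not needed.

\begin{theorem}\label{plane}
Let $d=2$, $|n_i|\ge1/b$ and $|u|\ge\eps$. Then $\theta=u/|u|$ satisfies
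\[
\eps\Osc(\theta)_J\le C(b,m)\big(\Osc(h)_J+\cE(J)^{1/2}+\eps\max_i\Osc(n_i)_J\big).
\]
\end{theorem}
\begin{proof}
By scaling we may take $\eps=1$. Let $R$ be any number larger than the bracket, let $K=4b+4$, and let $s$ be the left end of $J$. We have $|\theta_r-\theta_{r'}|\le|u_r-u_{r'}|$. Thus $\delta_r=|\theta_r-\theta_s|$ has jumps at most $R$.

Let $\pm\tau_i$ be the unit vectors orthogonal to $n_{i,s}$. One of the intervals $(3jKR,3(j+1)KR)$, $0\le j\le2m$, contains none of the $2m$ numbers $|\pm\tau_i-\theta_s|$. Let $[\alpha,\alpha+KR]$ be its middle third. Whenever $\delta_r$ lies there, $\theta_r$ is at distance at least $KR$ from all the $\pm\tau_i$. Hence
\[
|\ip{u_r}{n_{i,r}}|\ge|\ip{\theta_r}{n_{i,s}}|-R\ge KR/(2b)-R\ge R.
\]
Suppose that $\delta$ exceeds $\alpha+KR$, and let $I$ be the crossing interval. Then $\sum_iV_1(\mu^i)_I\le\cE(J)/R\le R$, and so $(K-2)R\le\Osc(u)_I\le(1+b)R$. This is false. Therefore $\delta\le3(2m+1)KR$.
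\end{proof}

\section{Deterministic integral equations}

Let $a$ be a real path and $z$ an $\R^{d'}$-valued path, with $V_1(a)$ and $V_p(z)$ finite on bounded intervals. For $x_0\in D_0$ consider
\begin{equation}\label{ode}
x_t=x_0+\int_0^tf(x_{s-})\,da_s+\int_0^tg(x_{s-})\,dz_s+k_t.
\end{equation}
\begin{definition}
A pair $(x,k)$ solves (\ref{ode}) if $x$ has locally bounded $p$-variation and $(x,k)=SP_l(y)$, where $y$ is the sum of the first three terms on the right.
\end{definition}

A \emph{modulus} is a nonzero, continuous, concave, nondecreasing function $\omega$ on $[0,\infty)$ with $\omega(0)=0$. We write $\phi\in C^{1,\omega}$ if on each ball $|\nabla\phi_i(x)-\nabla\phi_i(x')|\le C\omega(|x-x'|)$ for all $i$. The hypotheses are as follows.
\begin{enumerate}
\item[(H1)] $f$ is continuous with at most linear growth, and $g$ is H\"older of some order $\alpha\in(p-1,1]$.
\item[(H2)] $f$ is locally Lipschitz, and $g$ has a derivative which is locally H\"older of order $p-1$.
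\item[(C1)] $d=2$ and $\phi\in C^{1,\omega}$, where $\omega(r)/r^{p-1}$ is nonincreasing and (\ref{test2}) holds.
\item[(C2)] (a) $\phi\in C^{1,\omega}$, where $\omega(r)=O(r^\beta)$ as $r\to0$ for some $\beta>p/2$, and (\ref{test3}) holds.

(b) If $x\in D_t$ and $\cI$ is a set of constraints active at $(t,x)$, then the rank of $\{\nabla\phi_i(\xi):i\in\cI\}$ is constant for $\xi$ near $x$.
\end{enumerate}
Condition (C2)(b) is the constant rank condition of Janin \cite{ja}. It holds for affine constraints and for linearly independent active gradients. In particular, under (C0)(a), it holds for $m=1$.

Take partitions $0=t^n_0<t^n_1<\cdots$ of $[0,\infty)$, and put $a^n_t=a_{t^n_j}$ on $[t^n_j,t^n_{j+1})$. Define $z^n$ and $l^n$ in the same way. We call the partitions \emph{admissible} if $(a^n,z^n,l^n)\to(a,z,l)$ locally uniformly. This is so for the partitions used in \cite{fs1},
\begin{equation}\label{part}
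t^n_{j+1}=\inf\{t>t^n_j:\max(|\Delta a_t|,|\Delta z_t|,|\Delta l_t|)>1/n\}\wedge(t^n_j+1/n).
\end{equation}
For continuous data it is enough that the mesh tends to zero. The Euler scheme is the step path $x^n$ with $x^n_0=x_0$ and, at each partition point $t>0$,
\[
x^n_t=\Pi_{D_t}\big(x^n_{t-}+f(x^n_{t-})\Delta a^n_t+g(x^n_{t-})\Delta z^n_t\big).
\]
It gives a solution $(x^n,k^n)=SP_{l^n}(y^n)$ of (\ref{ode}) with data $a^n,z^n,l^n$. We denote its multipliers by $\lambda^{n,i}$.

\begin{theorem}\label{exist}
Assume {\rm(H1)} and {\rm(C0)}, and let the partitions be admissible. Then every subsequence of $\{(x^n,k^n)\}$ has a further subsequence which converges locally uniformly to a solution of (\ref{ode}).
\end{theorem}
\begin{proof}
Fix $T$. By (C0)(a) and compactness, $[0,T)$ splits into finitely many intervals $I=[\,\cdot,\cdot)$, with points $\xi_I$ and a number $\delta>0$ such that $\phi_i(\xi_I)\ge l^{n,i}+\delta$ on $I$ for all $i$ and all large $n$. By (H1) and (\ref{young}),
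\begin{equation}\label{ybound}
V_p(y^n)_{[s,r]}\le C\big(1+|x^n_s|+V_p(x^n)_{[s,r)}\big)\big(V_1(a^n)_{[s,r]}+V_p(z^n)_{[s,r]}\big).
\end{equation}

\emph{Step 1. Bounds.} There is $K$ with the following property. For every $s\in I$, some ball $B(\xi,\rho)$ satisfies the constraints given by $l^n$ throughout $I$, and
\[
1+|x^n_s|+|x^n_s-\xi|\le K\rho\le K^2(1+|x^n_s|).
\]
Indeed, if the recession cone is $\{0\}$, the sets are uniformly bounded and a small ball about $\xi_I$ will do. If the cone contains $B(\nu,1)$, take $\rho=1+|x^n_s|$ and $\xi=\xi_I+\rho\nu$.

Let $J=[s,t)\subset I$ satisfy $V_1(a^n)_J+V_p(z^n)_J\le\eps_0$. If $r\in J$ and $V_p(y^n)_{[s,r)}\le\rho/2$, then $V_1(k^n)_{[s,r)}\le K^2\rho$ by Lemma \ref{basic}(a). By (\ref{ybound}) it follows that $V_p(y^n)_{[s,r]}\le\rho/2$, if $\eps_0$ is small in terms of $C$ and $K$. By induction over the jump times, both bounds hold on $J$.

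By splitting, $[0,T)$ is the union of a number of such intervals which is bounded in $n$. At their ends, $1+|x^n|$ grows by at most a constant factor, by (H1) and (\ref{proj}). Hence $V_p(x^n)$ and $V_1(k^n)$ on $[0,T)$ are bounded in $n$. So are the $V_1(\lambda^{n,i})$, because $\delta\sum_id\lambda^{n,i}\le\ip{\xi_I-x^n}{dk^n}$ by (\ref{conc}).

\emph{Step 2. Compactness.} Given a small $\eps$, split the intervals $I$ into finitely many intervals $J=[s,t)$ with $V_1(a)_J+V_p(z)_J+\Osc(l)_J\le\eps$. For large $n$ the discretized data satisfy this with $2\eps$, since for instance $V_p(z^n)_J\le V_p(z)_J+|z^n_s-z_s|$. Thus $\Osc(y^n)_J\le C\eps$.

The point $\xi=(1-\sqrt\eps)x^n_s+\sqrt\eps\,\xi_I$ satisfies $\phi_i(\xi)-l^{n,i}\ge\delta\sqrt\eps-2\eps$ on $J$. Lemma \ref{basic}(b) gives $\sum_iV_1(\lambda^{n,i})_J\le C\sqrt\eps$. So for large $n$ the bounded paths $(x^n,k^n,\lambda^n)$ oscillate by at most $C\sqrt\eps$ on each $J$. A diagonal argument gives a locally uniformly convergent subsequence.

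\emph{Step 3. The limit.} Stieltjes integrals converge when integrands and integrators converge uniformly and the total variations are bounded. By interpolation, $g(x^n)$ and $z^n$ converge in variation norms with exponents slightly larger than $p/\alpha$ and $p$. So the Young integrals converge too, by (\ref{young}). Hence the equation and conditions (i), (ii) pass to the limit.
\end{proof}

\begin{theorem}\label{unique}
Assume {\rm(H2)}, {\rm(C0)(a)}, and either {\rm(C1)} or {\rm(C2)}. Then (\ref{ode}) has at most one solution.
\end{theorem}
\begin{proof}
Let $(x,k)$ and $(x',k')$ be solutions with multipliers $\lambda,\lambda'$. Put
\[
u=x-x',\qquad\kappa=k-k',\qquad h=u-\kappa,\qquad n_i=\nabla\phi_i(x),\qquad n_i'=\nabla\phi_i(x').
\]
Suppose that $t_0=\inf\{t:u_t\ne0\}$ is finite. By (\ref{proj}), locally in time,
\begin{equation}\label{jump}
|u_r|\le\big(1+C|\Delta a_r|+C|\Delta z_r|\big)|u_{r-}|.
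\end{equation}
Thus $u_{t_0}=0$. Let $w$ be the control
\[
w=V_1(a)+v_p(z)+v_p(x)+v_p(x')+\sum_i\big(V_1(\lambda^i)+V_1(\lambda'^i)\big).
\]
Choose $t_1>t_0$ with $u_{t_1}\ne0$, so close to $t_0$ that $w(t_0,t_1)\le1$ and the following hold on $(t_0,t_1]$.
\begin{itemize}
\item The factor in (\ref{jump}) is at most $5/4$.
\item The constraints which are inactive at $(t_0,x_{t_0})$ stay inactive for both solutions. We discard them.
\item For the remaining ones, $|n_i|$ and $|n_i'|$ are bounded above and away from zero. This uses (C0)(a) and concavity.
\item Under (C2), (\ref{hoff}) holds, and each $P^\cI$ is a $\beta$-H\"older function of $x$.
\end{itemize}
For the last point, select a basis of the span of $\{\nabla\phi_i(x_{t_0}):i\in\cI\}$ from this family. By (C2)(b) the same indices give a basis at nearby points. If $N$ is the matrix of this basis, then $P^\cI={\rm Id}-N(N^TN)^{-1}N^T$.

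Under (C1) put $\Theta(r)=\omega(r)/r^{p-1}$, normalized so that $\Theta(1)=1$. Under (C2) put $\Theta=1$ and $M(r)=\omega(r)/r$, which is nonincreasing. Define
\[
\Lambda(\eps)=\begin{cases}\Theta(\eps^{1/(2-p)})\log(1/\eps)&\text{under (C1)},\\ \max\{\log(1/\eps),M(\eps^2)^\chi\}&\text{under (C2)},\end{cases}
\qquad\eta=\Lambda(\eps)^{-p'}.
\]
Then $\eta\to0$ as $\eps\to0$, and
\begin{equation}\label{div}
\sum_j1/\Lambda(5^{-j})=\infty.
\end{equation}
Under (C1) this is the integral test. Under (C2) use in addition the following consequence of Cauchy condensation: if $c_j$ is nonincreasing and $\sum c_j=\infty$, then $\sum\min(c_j,1/j)=\infty$.

The main step is the next lemma.

\begin{lemma}\label{step}
There is $C$ such that, for all small $\eps$, the following holds. If $J=[s,t)\subset[t_0,t_1)$, $w(J)\le\eta$ and $\eps\le|u|\le4\eps$ on $J$, then
\[
|u_{t-}|\le|u_s|+C\eps\eta^{1/p}.
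\]
\end{lemma}
\begin{proof}
All norms are taken on $J$, and $I$ denotes subintervals of the same form. We use the quantity $\|\cdot\|_*$ from the Appendix. Note that $\eps\le\|u\|_*<\infty$.

\emph{Step 1. The forcing term.} Let $\Phi(r)=\min\{\eps r^{1/p'}\Theta(r^{1/p}),r^{1/p}\}$, a nondecreasing function, and let $r_j=(2^{-j}\eta)^{1/p}$. Then
\begin{equation}\label{Phi}
\sum_{j\ge0}2^{j/p'}\Phi(2^{-j}\eta)=\eta^{1/p'}\sum_{j\ge0}\min\{\eps\Theta(r_j),r_j^{2-p}\}\le C\eta^{1/p'}\eps\Lambda(\eps)=C\eps.
\end{equation}
Indeed, at most $C\log(1/\eps)$ terms have $r_j\ge\eps^{1/(2-p)}$, and the others sum to at most $C\eps$.

Put $G=g(x)-g(x')=\big(\int_0^1\nabla g(x'+\tau u)\,d\tau\big)u$. By (H2), $|G|\le C\eps$, and $\Osc(G)_I$ is bounded both by $C\Osc(u)_I+C\eps w(I)^{1/p'}$ and by $Cw(I)^{1/p}$. Hence
\[
\Osc(G)_I+\eps^{-1}\Osc(u^TG)_I\le C\Osc(u)_I+C\Phi(w(I)).
\]
Proposition \ref{app}(b) and (\ref{Phi}) give $\|G\|_*+\eps^{-1}\|u^TG\|_*\le C\|u\|_*$. Define
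\[
E_r=\int_s^r\ip{u_-}{dh}+\tfrac12\sum_{(s,r]}|\Delta h|^2.
\]
The drift part of $h$ has total variation at most $C\eps\eta$, and $\sum|\Delta h|^2\le C\eps^2\eta^{2/p}$. So Proposition \ref{app}(a) yields
\begin{equation}\label{hE}
V_p(h)+\eps^{-1}V_p(E)\le C\eta^{1/p}\|u\|_*.
\end{equation}
By (\ref{conc}), $\ip u{n_i}\le0$ $d\lambda^i$-a.e.\ and $\ip u{n_i'}\ge0$ $d\lambda'^i$-a.e. Therefore (\ref{energy}) reads
\begin{equation}\label{bal}
\tfrac12|u_r|^2=\tfrac12|u_s|^2+E_r-Q_r,
\end{equation}
where
\[
Q_r=\sum_i\int_s^r\big(|\ip u{n_i}|\,d\lambda^i+|\ip u{n_i'}|\,d\lambda'^i\big)+\tfrac12\sum_{(s,r]}|\Delta\kappa|^2.
\]
Write $Q=Q_{t-}$ and $\Gamma=\eps+\eta^{-1/(2p)}Q^{1/2}$. It suffices to prove that
\begin{equation}\label{goal}
\|u\|_*\le C\Gamma+C\eta^{1/p}\|u\|_*.
\end{equation}
For small $\eps$ this gives $\|u\|_*\le C\Gamma$, and then (\ref{hE}) and (\ref{bal}) imply
\[
\tfrac12|u_{t-}|^2-\tfrac12|u_s|^2\le C\eps^2\eta^{1/p}+C\eps\eta^{1/(2p)}Q^{1/2}-Q\le C'\eps^2\eta^{1/p}.
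\]
Since $|u_s|\ge\eps$, this is the assertion.

\emph{Step 2. Proof of (\ref{goal}) under {\rm(C1)}.} The path $u$ has the form (\ref{form}) with the $2m$ directions $n_i,n_i'$, and $\cE(J)\le C(Q+V_p(h)^2)$. The oscillations of these directions on $I$ are at most $C\omega(w(I)^{1/p})$. Combining Theorem \ref{plane} with the trivial bound $\Osc(u)_I\le2w(I)^{1/p}$, we get
\[
\Osc(u)_I\le C\big(\Osc(|u|)_I+\Osc(h)_I+\cE(I)^{1/2}+\Phi(w(I))\big).
\]
By Proposition \ref{app}(b) and (\ref{Phi}),
\[
\|u\|_*\le C\big(\eps+V_p(|u|)+V_p(h)+Q^{1/2}\big).
\]
Next, (\ref{bal}) gives $Q\le8\eps^2+V_p(E)$ and $V_p(|u|)\le(V_p(E)+Q)/\eps$. Now (\ref{goal}) follows from (\ref{hE}).

\emph{Step 3. Proof of (\ref{goal}) under {\rm(C2)}.} Let $B=\sum_i\int_J|n_i-n_i'|\,d\lambda'^i$. We first show that $B\le C\Gamma$. At a fixed time consider the nonnegative function
\[
\psi(\xi)=\phi_i(x')+\ip{n_i'}{\xi-x'}-\phi_i(\xi).
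\]
We have $\nabla\psi(x)=n_i'-n_i$, and $\psi(x)\le\ip u{n_i'}$ at $d\lambda'^i$-almost all times. Moving from $x$ a distance $\varrho\le1$ against this gradient, we obtain
\[
0\le\ip u{n_i'}-\varrho|n_i-n_i'|+C\varrho\,\omega(\varrho).
\]
Thus $B\le Q/\varrho+C\eta\,\omega(\varrho)$.

Take $\varrho=\eta^{1/p}\Gamma$. For small $\eps$ we have $\varrho\le1$, because $Q$ is bounded. We also have $\varrho\ge\eps^2$, because $M(\eps^2)\le C\eps^{-2}$ implies $\eta^{1/p}\ge\eps$. Hence $Q/\varrho\le\Gamma$ and
\[
\eta\,\omega(\varrho)\le\Gamma\eta^{1+1/p}M(\eps^2)=\Gamma\Lambda(\eps)^{-1/\chi}M(\eps^2)\le\Gamma.
\]
This proves $B\le C\Gamma$.

Now write $u$ in the form (\ref{form}) with the directions $n_i$, with $\mu^i=\lambda^i-\lambda'^i$, and with $h$ replaced by $h+\sum_i\int(n_i-n_i')\,d\lambda'^i$. For $q=p/\beta\in[p,2)$ we have
\[
\cE(J)\le C\big(Q+\eps B+V_p(h)^2\big),\qquad H_J\le V_p(h)+B+C\eps.
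\]
Theorem \ref{rank} gives $V_2(u)\le C(\Gamma+V_p(h))$. By (\ref{two}) and (\ref{hE}), this proves (\ref{goal}).
\end{proof}

We return to the theorem. Let $\eps=5^{-j}$ with $j$ large. By crossing, there is $J_j=[r_1,r_2)\subset[t_0,t_1)$ on which $\eps\le|u|\le4\eps$, with $|u_{r_1}|\le2\eps$ and $|u_{r_2-}|\ge3\eps$. These intervals are disjoint.

Put $w_j=w(J_j)$, and split $J_j$ into $N\le1+w_j/\eta$ intervals with $w\le\eta$. By H\"older's inequality, the sum of $|\Delta a|+|\Delta z|$ over the $N-1$ cut points is at most
\[
w_j+(N-1)^{1/p'}w_j^{1/p}\le2w_j\Lambda(\eps).
\]
Lemma \ref{step} and (\ref{jump}) therefore give
\[
1\le CN\eta^{1/p}+Cw_j\Lambda(\eps)\le C\eta^{1/p}+C'w_j\Lambda(\eps).
\]
So $w_j\ge c/\Lambda(5^{-j})$ for all large $j$. Since $\sum_jw_j\le1$, this contradicts (\ref{div}). Hence $x=x'$, and then $k=k'$.
\end{proof}

Theorems \ref{exist} and \ref{unique} together give the following.

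\begin{corollary}\label{det}
Assume {\rm(H1)}, {\rm(H2)}, {\rm(C0)}, and either {\rm(C1)} or {\rm(C2)}. Then (\ref{ode}) has exactly one solution $(x,k)$. For admissible partitions, $(x^n,k^n)\to(x,k)$ locally uniformly.
\end{corollary}

\begin{remark}\rm
Theorem \ref{unique} extends to continuous solutions in nonconvex sets. Replace concavity and (C0)(a) by the assumption that the $\phi_i-K|\cdot|^2$ are concave for some $K$ and the active gradients are nonzero. Then (\ref{jump}) is trivial. The sign conditions before (\ref{bal}) hold up to $K|u|^2$, which adds to $E$ a term of total variation at most $C\eps^2\eta$. In Step 3 add $K|\xi-x'|^2$ to $\psi$. This adds $C\eps^2\eta/\varrho+C\eps\eta\le C\eps$ to the bound for $B$. The rest is unchanged.
\end{remark}

\section{Sharpness of the conditions on the constraints}

In this section $l=0$ and $D=\{x:\phi_i(x)\ge0\text{ for all }i\}$. We say that \emph{uniqueness fails} for $\phi$ if there are $x_0\in D$ and a continuous path $(z^0,z^1)$ in $\R^d\times\R^{d\times d}$, of bounded $p$-variation, for which
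\begin{equation}\label{aff}
x_t=x_0+z^0_t+\int_0^tdz^1_s\,x_s+k_t
\end{equation}
has two solutions. This is (\ref{ode}) with $f=0$ and affine $g$, so (H1) and (H2) hold.

\begin{theorem}\label{sharp}
Let $1<p<2$ and let $\omega$ be a modulus.

(a) If $d=2$, $\omega(r)/r^{p-1}$ is nonincreasing and the integral in (\ref{test2}) is finite, then uniqueness fails for a single concave $\phi\in C^{1,\omega}$.

(b) If $d\ge3$ and the integral in (\ref{test3}) is finite, the same is true.

(c) If $d\ge3$, uniqueness fails for a pair of concave $C^\infty$ constraints.

In each case the constraints satisfy {\rm(C0)}.
\end{theorem}

Examples in which a rapidly oscillating signal drives a solution away from another one appear in \cite{da,ga}. We shall prescribe the two solutions first and find the signal afterwards.

\begin{lemma}\label{real}
Let $x,x':[0,1]\to D$ and $S:[0,1]\to\R^{d\times d}$ be continuous, of bounded $p$-variation, and of bounded variation on each $[\eps,1]$. Let $k,k'$ be continuous and related to $x,x'$ as in {\rm(ii)}. Suppose that $u=x-x'$ vanishes at $0$ and nowhere else, and that
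\[
\int_{(0,1]}\frac{|dR|}{|u|}<\infty,\qquad\text{where }dR=du-dS\,u-dk+dk'.
\]
Then uniqueness fails for $\phi$.
\end{lemma}
\begin{proof}
Put $z^1=S+\int_0^\cdot dR\,u^T/|u|^2$ and $z^0=x-x_0-k-\int_0^\cdot dz^1\,x$. Both have bounded $p$-variation, and $x$ solves (\ref{aff}). We have $du=dz^1u+dk-dk'$ on each $[\eps,1]$, hence on $[0,1]$. So $x'$ solves (\ref{aff}) as well. After time $1$ keep all paths constant.
\end{proof}

We will use the following fact. If a continuous path is a concatenation of loops based at $0$, then its $v_p$ is at most $2^{p-1}$ times the sum of their $v_p$. Indeed, an increment joining two different loops can be split at the base point.

The planar example needs a loop which gains a fixed amount on each of $n$ scales against a \emph{monotone} function.

\begin{lemma}\label{loop}
There are $c_0>0$ and $C_0\ge2$ with the following property. For every $n\ge1$ there are a nondecreasing function $\tau_n$, zero on $(-\infty,0]$ and constant on $[1,\infty)$, and a polygonal loop $(\sigma,\zeta)$ in $[0,1]\times\R$ based at $0$, such that
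\[
|\tau_n(s)-\tau_n(s')|\le C_0|s-s'|^{p-1},\qquad v_p(\sigma,\zeta)\le C_0,\qquad\oint\tau_n(\sigma)\,d\zeta\ge c_0n.
\]
The Lipschitz constant of $\tau_n$ and the length of the loop are at most $C_0^n$.
\end{lemma}
\begin{proof}
Put $\beta=p-1$. For an integer $N$, to be fixed below, choose $s\in(0,1)$ and $b=(1-s)/2$ with $2b^p+(2N+1)s^p=1$. Note that $s\to0$ as $N\to\infty$. Starting from $[0,1]$, divide each \emph{cell} into three children of relative lengths $b,s,b$. Give $[0,1]$ the weight $1$. If $I$ has weight $W_I$, its outer children get the weight $W_I/4$ and its middle child gets $\min(1,s^{-\beta}W_I/4)$.

\emph{The function.} Let each cell $I$ of generation $<n$ spread the mass $W_I|I|^\beta$ uniformly over its middle child. Let $\tau_n$ be the resulting distribution function. The masses contributed by the children of $I$ sum to at most $\frac34W_I|I|^\beta$. So $I$ and its descendants contribute at most $4|I|^\beta$.

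Consider an interval of length $\delta$. The cells whose interiors contain one of its ends form two chains with geometrically decreasing lengths. They contribute at most $C\sum\min(|I|^\beta,\delta|I|^{\beta-1})\le C\delta^\beta$. The maximal cells contained in the interval have length at most $\delta$, and they are children of cells in these chains (or equal $[0,1]$). With their descendants they also contribute at most $C\delta^\beta$. This is the H\"older bound.

\emph{The loop.} Start with $\sigma_t=t$ on $[0,1]$. Suppose that $\sigma$ maps a time interval $T$ of length $|I|^p$ affinely onto a cell $I$ of generation $<n$. Replace $\sigma$ on $T$ by the path with the same end values which crosses one outer child once, the middle child $2N+1$ times, and the other outer child once. Each crossing of a child $I'$ is affine and takes time $|I'|^p$. Let $\sigma^T$ be the change made. Continue down to generation $n$.

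Let $\zeta^T$ be the continuous path, zero outside $T$, which decreases linearly by $|I|$ during the crossing of the left child, increases linearly by $|I|$ during the crossing of the right child, and is constant in between. Put $\zeta=\sum_T\zeta^T$.

Both $\sigma^T$ and $\zeta^T$ are supported in $T$, bounded by $|T|^{1/p}$, and $C|T|^{1/p-1}$-Lipschitz. Summing over the chains of intervals $T$ which contain two given times, we see that $(\sigma,\zeta)$ is $1/p$-H\"older uniformly in $n$. Close the loop along the axis $\zeta=0$. All cells used have length at least $\min(b,s)^n$, which gives the last two bounds of the lemma.

\emph{The integral.} Since $\tau_n$ is monotone,
\[
\int\tau_n(\sigma)\,d\zeta^T\ge|I|\cdot W_I|I|^\beta=W_I|T|.
\]
Let $W_j$ be the weight of the cell of generation $j$ being crossed at a uniformly distributed time. Then $\oint\tau_n(\sigma)\,d\zeta\ge\sum_{j<n}{\mathbb E}W_j$. In each generation, independently of the earlier ones, an outer child is chosen with probability $2b^p\le2^{-\beta}$. So for $\gamma=\beta/4$,
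\[
{\mathbb E}W_{j+1}^{-\gamma}\le1+\big(2^{-\beta/2}+(4s^\beta)^\gamma\big){\mathbb E}W_j^{-\gamma}.
\]
Fix $N$ so large that the bracket is less than $1$. Then ${\mathbb E}W_j^{-\gamma}$ is bounded, and Jensen's inequality gives ${\mathbb E}W_j\ge c_0$.
\end{proof}

\noindent{\sc Proof of Theorem \ref{sharp}.}
We verify the hypotheses of Lemma \ref{real}. \emph{Stage $j$}, $j\ge1$, is the time interval $[2^{-j},2^{1-j}]$, so stage $j+1$ precedes stage $j$. We identify $\R^2$ with ${\mathbb C}$.

(a) Put $r_j=C_0^{-2^j}$, so that $r_{j+1}=r_j^2\le r_j/4$. Put $\Theta_j=\min\{\omega(r_j)r_j^{1-p},2^j\}$. By assumption and the integral test, $\sum1/\Theta_j<\infty$. Define
\[
\tau(\sigma)=c\sum_jr_j^{p-1}\Theta_j\,\tau_{2^j}\Big(\frac{\sigma-r_j}{r_j}\Big),\qquad\varphi=\tfrac12\arcsin\tau,
\]
with $c>0$ so small that $\tau\le1/2$. The $j$th term varies only on $[r_j,2r_j]$.

Consider an interval of length $\delta\le1$. The terms with $r_j\le\delta$ contribute at most $C\omega(\delta)$ to the increment of $\tau$, since $\sum_{i\ge j}r_i^{p-1}\Theta_i\le Cr_j^{p-1}\Theta_j\le C\omega(r_j)$. At most one term with $r_j>\delta$ varies on the interval, and it contributes at most $C\Theta_j\delta^{p-1}\le C\omega(\delta)$. Hence the curve $\gamma(\sigma)=\int_0^\sigma e^{i\varphi}$ is the graph of a convex Lipschitz function $F\in C^{1,\omega}$. Take $\phi(x)=x^2-F(x^1)$. Note that $\varphi$ is $Cr_j^{-6}$-Lipschitz on $[r_{j+1}/2,\infty)$.

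In stage $j$ the point $(\sigma,\zeta)$ first moves straight from $(r_{j+1},0)$ to $(r_j,0)$. It then runs $N_j=\lceil Kr_j^{-p}/\Theta_j\rceil$ times around the loop of Lemma \ref{loop} with $n=2^j$, scaled by $r_j$ and based at $(r_j,0)$. Here $K=20\log C_0/(cc_0)$. Since $\sum N_jr_j^p<\infty$, the path $(\sigma,\zeta)$ has bounded $p$-variation. Each loop has length at most $1$, so the path has length at most $Cr_j^{-2}$ in stage $j$.

Define $\rho>0$ by $d\log\rho=\tau(\sigma)\,d\zeta$, with the value $r_1^{20}/2$ at time $1$. In stage $j$, $\log\rho$ gains at least $cc_0K2^j=20\log(1/r_j)$. Each full loop increases it, and within a loop it varies by at most $1/2$. Since $r_1\cdots r_{j-1}=r_j/r_1$, we get $\rho\le r_j^{20}$ in stage $j$. Put
\begin{gather*}
x=\gamma(\sigma),\qquad x'=\gamma(\sigma-\rho),\qquad Sv=\zeta\,i\bar v,\\
\delta=\varphi(\sigma)-\varphi(\sigma-\rho),\qquad d\mu=\delta\,d\sigma-\rho\cos2\varphi(\sigma)\,d\zeta,\\
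dk=ie^{i\varphi(\sigma)}(d\mu)^+,\qquad dk'=ie^{i\varphi(\sigma-\rho)}(d\mu)^-.
\end{gather*}
In stage $j$ we have $0\le\delta\le Cr_j^{-6}\rho$. Hence $\mu$ and $\rho$ have bounded variation, and $k,k'$ satisfy (ii). With $\varphi=\varphi(\sigma)$ we have $u=\rho e^{i\varphi}+O(\rho\delta)$, $|u|\ge\rho/2$, and
\begin{align*}
du&=e^{i\varphi}(i\delta\,d\sigma+\rho\sin2\varphi\,d\zeta)+O(\delta^2|d\sigma|+\rho\delta|d\zeta|),\\
dS\,u&=e^{i\varphi}\rho(\sin2\varphi+i\cos2\varphi)\,d\zeta+O(\rho\delta|d\zeta|),\\
dk-dk'&=ie^{i\varphi}d\mu+O(\delta|d\mu|).
\end{align*}
The main terms cancel in $dR$. So stage $j$ contributes at most $Cr_j^{-12}r_j^{20}r_j^{-2}$ to $\int|dR|/|u|$, and Lemma \ref{real} applies.

\medskip
In (b) and (c) the paths lie in ${\mathbb C}\times\R\subset\R^d$, and $r_j=4^{-j}$. We write $\xi,\xi'\in{\mathbb C}$ for the horizontal parts of $x,x'$. Stage $j$ begins with a \emph{transfer}: $x$ and $x'$ move linearly from their last positions in stage $j+1$ to their starting positions, while $k,k',S$ stay constant. They remain in $D$ by convexity. Then a parameter $\vartheta$ runs through $[0,2\pi N_j]$, and
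\[
v:=\xi-\xi'=\rho e^{i\vartheta},\qquad\rho=\rho_{j+1}e^{\alpha_j\vartheta},\qquad\alpha_j=\frac{\log(\rho_j/\rho_{j+1})}{2\pi N_j}.
\]
Thus $dv=(i+\alpha_j)v\,d\vartheta$, and $v$ is constant during the transfers. The matrix $S$ acts only on the horizontal plane, by $dS\,\xi=\alpha_j'e^{2i\vartheta}\bar\xi\,d\vartheta$. Then $dS\,u=\alpha_j'v\,d\vartheta$. Each turn of $\vartheta$ gives a loop of length $O(\alpha_j')$, so $v_p(S)\le C\sum N_j\alpha_j'^p$. It remains to specify the constraints, the positions, and $\rho_j,N_j,\alpha_j'$.

(b) Replacing $\omega$ by $\min(\omega,\sqrt r)$ keeps the integral finite. Put $c_j=\omega(r_j)\le2^{-j}$ and $m_j=c_j/r_j$, so that $\sum m_j^{-\chi}<\infty$. Let $G'$ be continuous, equal to $c_j$ on $[r_j,2r_j]$ for $j\ge1$ and to $c_0$ on $[1,\infty)$, and affine in between. Then $F(\xi)=\int_0^{|\xi|}G'$ is convex and Lipschitz, and
\[
|\nabla F(\xi)|\le C\omega(|\xi|),\qquad|\nabla^2F(\xi)|\le C\omega(|\xi|)/|\xi|.
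\]
Use the first bound if $|\xi-\xi'|\ge|\xi|/2$, and the second otherwise. This shows that $F\in C^{1,\omega}$. Take $\phi(x)=x^3-F(x^1,x^2)$, and put
\begin{gather*}
\rho_j=r_j^2,\qquad N_j=\lceil m_j^{1/(p+1)}\rceil,\qquad\alpha_j'=2\alpha_j,\qquad\gamma_j=\arctan\alpha_j,\\
\xi=\tfrac32r_je^{i(\vartheta+\gamma_j)},\qquad x=(\xi,F(\xi)),\qquad x'=(\xi',F(\xi')),\\
dk=\nabla\phi(x)\,d\lambda,\qquad dk'=\nabla\phi(x')\,d\lambda,\qquad d\lambda=\frac{3\,d\vartheta}{2m_j\sin\gamma_j\cos\gamma_j}.
\end{gather*}
The segment from $\xi$ to $\xi'$ lies in the annulus $r_j\le|\cdot|\le2r_j$, where $F=c_j|\cdot|+{\rm const}$. The Hessian of $F$ at $\xi$ is $\frac23m_j$ times the projection onto the direction $ie^{i(\vartheta+\gamma_j)}$. The component of $v$ in this direction is $-\rho\sin\gamma_j$. Hence
\[
\nabla F(\xi')-\nabla F(\xi)=\tfrac23m_j\sin\gamma_j\cos\gamma_j\,(i-\alpha_j)v+O(c_j\rho^2/r_j^2).
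\]
So $dk-dk'$ is horizontal and equals $(i-\alpha_j)v\,d\vartheta+O(\rho)\,d\lambda$. The horizontal part of $dR$ is therefore $O(\rho)\,d\lambda$.

The vertical part of $dR$ is $du^3$, where $u^3=c_j(\frac32r_j-|\frac32r_je^{i\gamma_j}-\rho|)$. Thus $|du^3|\le c_j\,d\rho$. During the transfer, $u^3$ varies by at most $2c_j|v|$. Since $\alpha_j=\log16/(2\pi N_j)$, in stage $j$ we have
\[
N_j\alpha_j'^p\le Cm_j^{-\chi},\qquad V_1(\lambda)\le CN_j^2/m_j\le Cm_j^{-\chi},\qquad\int\frac{|dR|}{|u|}\le C(m_j^{-\chi}+c_j).
\]
Also $V_1(x)+V_1(x')\le CN_jr_j\le Cr_j^{3/4}$. All these bounds are summable, and Lemma \ref{real} applies.

(c) Let $\psi_0$ be smooth, supported in $(1/2,2)$ and equal to $1$ near $1$. Put $c_j=\eps4^{-j^2}$ and
\[
\psi(\xi)=\sum_{j\ge1}c_j(|\xi|-r_j)\psi_0(|\xi|/r_j),\qquad\phi_1(x)=1-|x|^2,\qquad\phi_2(x)=\phi_1(x)-\psi(x^1,x^2).
\]
The function $\psi$ is smooth, and for small $\eps$ the constraints are concave and satisfy (C0). Take $\rho_j=c_j^2$, $N_j=2^j$ and $\alpha_j'=\alpha_j=O(j2^{-j})$. Let $x,x'$ have height $(1-r_j^2)^{1/2}$ and horizontal parts
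\[
\xi,\ \xi'=-i(r_j^2-\rho^2/4)^{1/2}e^{i\vartheta}\pm v/2.
\]
Then $u=v$, and both constraints are active at both points. Put $d\lambda=\rho\,d\vartheta/c_j$, $dk=\nabla\phi_2(x)\,d\lambda$ and $dk'=\nabla\phi_1(x')\,d\lambda$. We have
\[
\nabla\phi_2(x)-\nabla\phi_1(x')=-2v-c_j\xi/r_j=ic_je^{i\vartheta}+O(\rho).
\]
Therefore $dk-dk'=iv\,d\vartheta+O(c_j\rho)\,d\vartheta$ and $|dR|/|u|\le Cc_j\,d\vartheta$. The series $\sum N_jc_j$, $\sum N_jr_j$ and $\sum N_j\alpha_j^p$ converge, and Lemma \ref{real} applies again.
\hfill$\Box$\medskip

Combining Theorems \ref{unique} and \ref{sharp} and evaluating the integrals, we obtain the exact thresholds.

\begin{corollary}
Consider the statement that (\ref{ode}) has at most one solution for all signals $a,z$, all coefficients satisfying {\rm(H2)}, and every single concave constraint $\phi\in C^{1,\omega}$ satisfying {\rm(C0)}. Let $0<\beta\le1$ and $b\ge0$, and let $\omega$ be given near $0$ by the formulas below.

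(a) Let $d=2$. For $\omega(r)=r^\beta$ the statement is true if and only if $\beta\ge p-1$. For $\omega(r)=r^{p-1}(\log\log\frac1r)^b$ it is true if and only if $b\le1$.

(b) Let $d\ge3$. For $\omega(r)=r^\beta$ it is true if and only if $\beta=1$. For $\omega(r)=r(\log\frac1r)^b$ it is true if and only if $b\le(p+1)/(p-1)$.
\end{corollary}

\section{SDEs with constraints}

Let $A,Z,L$ be c\`adl\`ag processes with values in $\R$, $\R^{d'}$, $\R^m$, adapted to a filtration $({\cal F}_t)$ which satisfies the usual conditions. Assume that almost surely $V_1(A)$ and $V_p(Z)$ are finite on bounded intervals. Let $X_0$ be ${\cal F}_0$-measurable, with $\phi_i(X_0)\ge L^i_0$ for all $i$.

\begin{definition}
A strong solution of (\ref{sde}) is an adapted pair $(X,K)$ whose paths almost surely solve (\ref{ode}) with $(a,z,l)=(A,Z,L)$.
\end{definition}

\begin{theorem}\label{main}
Assume {\rm(H1)} and {\rm(H2)}. Assume that almost surely $\phi$ and $l=L$ satisfy {\rm(C0)} and either {\rm(C1)} or {\rm(C2)}. Then (\ref{sde}) has a unique strong solution $(X,K)$. The Euler scheme along the stopping times (\ref{part}) satisfies, for every $T$,
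\[
\sup_{t\le T}\big(|X^n_t-X_t|+|K^n_t-K_t|\big)\to0\quad\text{almost surely}.
\]
\end{theorem}
\begin{proof}
Apply Corollary \ref{det} to each path. The projection onto $\{\phi\ge c\}$ depends continuously on the point and on $c$, as long as the constraints can be satisfied strictly. Hence the approximations are adapted, and so is their limit.
\end{proof}

For $\phi_i(x)=x^i$, conditions (C0) and (C2) hold for every barrier, with $\omega(r)=r$. So Theorem \ref{main} contains the existence, uniqueness and uniform approximation theorem of \cite{fs1}.

\begin{corollary}
Let $Z$ be a fractional Brownian motion with Hurst index $H>1/2$, let $A$ and $L$ be continuous, and let $\gamma\in(1/H-1,1]$. Assume that $f$ is locally Lipschitz with at most linear growth, $g$ is $\gamma$-H\"older, $\nabla g$ is locally $\gamma$-H\"older, and {\rm(C0)} holds almost surely. Assume also one of the following:
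\begin{itemize}
\item $d=2$ and the $\nabla\phi_i$ are locally $\gamma$-H\"older;
\item the $\nabla\phi_i$ are locally Lipschitz and {\rm(C2)(b)} holds almost surely.
\end{itemize}
Then, for $p\in(1/H,1+\gamma)$, equation (\ref{sde}) has a unique strong solution. It is the almost sure locally uniform limit of the Euler scheme with step $1/n$.
\end{corollary}
\begin{proof}
The paths of $Z$ have locally bounded $p$-variation, and the uniform partitions are admissible. Use Theorem \ref{main} and Corollary \ref{det}, with $\omega(r)=r^{p-1}$ in the first case and $\omega(r)=r$ in the second.
\end{proof}

\section{Appendix}

Let $y$ be a vector or matrix path on $J=[s,t)$. Let $o_j(y)$ be the infimum of $\max_I\Osc(y)_I$ over partitions of $J$ into at most $2^j$ intervals $I=[\,\cdot,\cdot)$. Put
\[
\|y\|_*=\sup_J|y|+\sum_{j\ge0}2^{j/p'}o_j(y).
\]
Part (a) below is a variant of the argument of Young \cite{yo}.

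\begin{proposition}\label{app}
(a) If $V_p(y)_J$ and $V_p(z)_J$ are finite, then
\[
V_p\Big(\int y_{r-}\,dz_r\Big)_J\le C\|y\|_*V_p(z)_J.
\]

(b) Let $w_1,\dots,w_n$ be controls and $\Phi_1,\dots,\Phi_n$ nonnegative nondecreasing functions. If $\Osc(y)_I\le\Osc(\tilde y)_I+\sum_i\Phi_i(w_i(I))$ for all $I=[\,\cdot,\cdot)\subset J$, then
\[
\|y\|_*\le C_n\Big(\sup_J|y|+\|\tilde y\|_*+\sum_i\sum_{j\ge0}2^{j/p'}\Phi_i(2^{-j}w_i(J))\Big).
\]
A function $\Phi_i(r)=r^{1/q}$ with $q\le2$ contributes at most $Cw_i(J)^{1/q}$. In particular,
\begin{equation}\label{two}
\|y\|_*\le C\big(\sup_J|y|+V_2(y)_J\big).
\end{equation}
\end{proposition}
\begin{proof}
(b) For each $j$, take a nearly optimal partition for $o_j(\tilde y)$. For each $i$, take a splitting into at most $2^j+1$ intervals with $w_i\le2^{-j}w_i(J)$. The common refinement has at most $2^{j+j_0}$ intervals, where $j_0$ depends only on $n$. Thus
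\[
o_{j+j_0}(y)\le o_j(\tilde y)+\sum_i\Phi_i(2^{-j}w_i(J)).
\]
Multiply by $2^{j/p'}$ and sum, using $o_j(y)\le2\sup|y|$ for $j<j_0$. The remaining claims hold because $p'>2$.

(a) Fix $\eps>0$. Let $y^j$ be the step path which samples $y$ at the left ends of a partition into at most $2^j$ intervals with oscillations at most $o_j(y)+2^{-j}\eps$. Then $y^{j+1}-y^j$ has at most $3\cdot2^j$ steps and is bounded by $2o_j(y)+2^{1-j}\eps$. By H\"older's inequality, for every $I=[s',t']\subset J$,
\[
\Big|\int_I(y^{j+1}-y^j)_{r-}\,dz_r\Big|\le C2^{j/p'}\big(o_j(y)+2^{-j}\eps\big)V_p(z)_I.
\]
The $y^j$ converge uniformly to $y$ and $V_p(y^j)\le V_p(y)$. So they converge in $2$-variation, and by (\ref{young}) the integrals converge. Summing over $j$ and letting $\eps\to0$ gives $|\int_Iy_{r-}\,dz_r|\le C\|y\|_*V_p(z)_I$. The result follows from the superadditivity of $v_p(z)$.
\end{proof}

\end{document}
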